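# The Power Envelope for Testing Elliptical Models in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several goodness-of-fit tests for elliptical models are known to hold their level when the dimension $p$ is proportional to the sample size $n$. We determine how much power any test can have in this regime, against a nonparametric class of smooth alternatives with dependent coordinates and unknown orientation. First, we show that the likelihood ratio is asymptotically a function of one skewness statistic and one kurtosis statistic. All other departures from ellipticity are undetectable, even when their Kullback–Leibler divergence per observation is of order $p$. Second, we find the limiting maximin power, with its exact constant, when the scatter matrix and the radial law are unknown and unrestricted. This covers every limit $p/n\to\gamma\in(0,\infty)$. Third, we attain this power with a test that has the correct level in finite samples under every centered elliptical distribution without an atom at the origin. No moment conditions are needed.

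*Keywords: elliptical models, goodness-of-fit, high-dimensional statistics, local asymptotic normality, maximin power*

## 1 Introduction

Let $\mathbb S$ be the sphere of radius $\sqrt p$ in $\mathbb R^p$, with uniform distribution $\sigma$. A centered elliptical vector has the form $\xi\Sigma^{1/2}u$, where $u\sim\sigma$ and the radius $\xi>0$ is independent of $u$. Many procedures in covariance estimation, dimension reduction and finance rest on this model, so it is important to know how well the model can be checked from data.

In fixed dimension there are many tests, and optimality is understood for certain skewed alternatives (Babić et al., 2021). The high-dimensional theory is recent. Tang and Li (2024) allow $p$ to grow slowly. Wang and Lopes (2024) proved that a kurtosis test is asymptotically valid when $p\asymp n$, with no condition on $\Sigma$ and with moment conditions that force $\xi$ to concentrate. Wu et al. (2026) compare marginal kurtoses for much larger $p$, and Zhang and Feng (2026) test radial–directional independence under structural conditions on $\Sigma$. The last two papers also study the power of their own procedures. None of these works bounds the power of all tests. Three basic questions are thus left open. Is anything lost by looking only at low-order moments? What is the cost of an unrestricted $\Sigma$? Which test is best?

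We study these questions in the model
$$x_i=\xi_i\,\Sigma^{1/2}O u_i,\qquad i=1,\dots,n. \tag{1}$$
The directions $u_i$ are i.i.d. with density $g$ relative to $\sigma$, the matrix $O$ is orthogonal, and the positive radii may depend on the directions in any way. Elliptical data have $g\equiv1$. Under the alternative, $\log g$ is a function with bounded Hessian, and no independence, sparsity or parametric form is assumed. Power is averaged over the orientation $O$ with respect to Haar measure, which expresses that we do not know where the departure lies.

Theorem 1 shows that two statistics, of degrees three and four, are asymptotically sufficient even for an oracle who knows $\Sigma$. Let $\theta_3,\theta_4$ be their limiting standardized means, and put $z_\alpha=\Phi^{-1}(1-\alpha)$. Theorems 2 and 3 show that, when $\Sigma$ and the radii are unknown, the best power that can be guaranteed at level $\alpha$ tends to
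$$\Phi\Big(\sqrt{\rho^6\theta_3^2+\rho^8\theta_4^2}-z_\alpha\Big),\qquad 
\rho^2=\begin{cases}1-\gamma+\gamma^2/3,&\gamma\le1,\\[2pt] 1/(3\gamma),&\gamma\ge1,\end{cases} \tag{2}$$
and that an explicit test attains it.

The closest optimality results treat alternatives described by one direction or by a covariance matrix. They include the power envelope of Onatski et al. (2013) for a Gaussian spike, and the theory of Cutting et al. (2017, 2022) for rotationally symmetric departures from uniformity. Other tests of uniformity and spherical symmetry in high dimensions are studied by Banerjee and Ghosh (2024) and Jiang and Pham (2025). In probabilistic terms, Theorem 1 compares the laws of two Gram matrices in total variation. Bubeck and Ganguly (2018) obtained such a comparison for i.i.d. log-concave entries when $n^3\ll p$, up to logarithms. Here the coordinates are dependent and $n\asymp p$.

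The main obstacle is that $g$ can be asymptotically singular with respect to $\sigma$, so the likelihood of a single observation has no useful Taylor expansion. We instead expand the overlap of $g$ with a rotated copy of itself. The logarithm of this overlap has a bounded Hessian on the orthogonal group, and this reduces the problem for $n$ observations to a problem about two.

**Notation and conventions.** We write $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Euclidean, Frobenius and operator norms, and $\circ$ for the entrywise product. The Hermite polynomials are $H_k$, so that $H_3(x)=x^3-3x$ and $H_4(x)=x^4-6x^2+3$. For $t\in\mathbb R^n$, the symbol $e^t$ means $\mathrm{diag}(e^{t_1},\dots,e^{t_n})$. Constants $c,C>0$ and those implicit in $\lesssim$ do not depend on $n$. Weak convergence is denoted by $\Rightarrow$.

## 2 Method

Let $\mathbf X$ be the $n\times p$ data matrix, with $n\ge2$, and let $m$ be its rank. When $\Sigma$ is nonsingular, $m=n\wedge p$ almost surely. Discard every column that is a linear combination of earlier ones, and let $\mathbf X_k$ consist of the first $k$ remaining columns. Define
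$$\lambda_k=(n+m+1-2k)\,1\{k\le m\},\qquad w_k=\lambda_k-\lambda_{k+1}\ge0 .$$
The matrix $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ has trace $mn$. Let $B_0$ be the positive multiple of $\Lambda-mI$ with $\mathrm{tr}(B_0^2)=n$.

**Step 1.** Draw $t$ from the density on $\{t\in\mathbb R^n:\sum_it_i=0\}$ that is proportional to $e^{-\Psi(t)}$, where
$$\Psi(t)=\tfrac12\sum_{k=1}^m w_k\log\det(\mathbf X_k^\top e^{2t}\mathbf X_k).$$
This density is log-concave. The draw removes the effect of the unknown radii, and is an instance of the generalized Gibbs step of Liu and Sabatti (2000).

**Step 2.** Apply Gram–Schmidt to the columns of $e^t\mathbf X_m$, and complete the resulting frame to an orthogonal $n\times n$ matrix $Q$. Put $M=\sqrt n\,QB_0Q^\top$, which does not depend on the completion.

**Step 3.** For $k=3,4$, compute
$$\tau_k(M)=\frac1{n\sqrt{2\,k!}}\sum_{i\ne j}H_k(M_{ij}).$$
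Let $T_k$ be $\tau_k(M)$ minus the mean that it has when $Q$ is Haar distributed.

For a unit vector $a=(a_3,a_4)$, the test $\phi_a$ rejects when $a_3T_3+a_4T_4$ exceeds its $(1-\alpha)$-quantile under Haar $Q$. This quantile depends only on $(a,\alpha,n,m)$ and can be simulated.

## 3 Theory

Let $h_0,h_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, for the law of $\langle u,u'\rangle$ under $\sigma\otimes\sigma$. Define
$$S_k=\binom n2^{-1/2}\sum_{i<j}h_k(\langle u_i,u_j\rangle),\qquad \theta_{k,n}=\mathbf E_g S_k\ge0 .$$
These are Sobolev statistics in the sense of Giné (1975). The statistics $S_3$ and $S_4$ measure the sizes of the skewness and kurtosis tensors of the directions. They cannot be computed without knowing $\Sigma$. Below, $c_0$ is a small absolute constant fixed in the proofs, and $g$ may vary with $n$.

**Assumption 1.** *As $n\to\infty$, we have $p/n\to\gamma\in(0,\infty)$. The density is $g=e^v$, where $v\in C^2(\mathbb S)$ and its Riemannian Hessian satisfies*
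$$\|\nabla^2v\|_{\rm op}\le\delta:=c_0(1\wedge\sqrt\gamma).$$
*Moreover, $\theta_{1,n}\to0$, $\theta_{2,n}\to0$, $\theta_{3,n}\to\theta_3<\infty$ and $\theta_{4,n}\to\theta_4<\infty$.*

**Remarks.** The bound $\delta$ does not shrink with $n$. It allows the Kullback–Leibler divergence of $g$ from $\sigma$ to be of order $p$. The conditions on $\theta_{1,n}$ and $\theta_{2,n}$ say that $g$ carries no shift in location or scatter.

**Examples.** The next result translates the assumption into Euclidean terms.

**Proposition 1.** *Let $p\asymp n$. Suppose $s\in\mathbb R^p$ has mean zero, identity covariance, and density proportional to $\exp(-|x|^2/2+V(x))$, where $V\in C^2$ and $\|\nabla^2V\|_{\rm op}\le\delta'\le1/2$. Then the density of $\sqrt p\,s/|s|$ satisfies $\|\nabla^2v\|_{\rm op}\le C\delta'$ for an absolute constant $C$, and $\theta_{1,n},\theta_{2,n}\to0$.*

Thus the class contains independent component models, Markov random fields, and models with dense interactions of all orders, subject to the Hessian bound. It also contains the directions of $\sqrt{1-h}\,z+\sqrt h\,y$ for small $h$, where $z$ is standard normal and $y$ is independent of $z$ with i.i.d. bounded standardized entries. This is the distribution of the Beta sources simulated by Wang and Lopes (2024).

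The first theorem concerns an oracle who observes the whitened directions $Ou_1,\dots,Ou_n$. With $O$ Haar distributed, the likelihood ratio relative to $\sigma^{\otimes n}$ is
$$L_n=\int\prod_{i=1}^n g(Ou_i)\,dO .$$

**Theorem 1.** *Suppose Assumption 1 holds, and put $\theta^2=\theta_3^2+\theta_4^2$. Under $\sigma^{\otimes n}$, we have $(S_3,S_4)\Rightarrow N(0,I_2)$, $\mathbf EL_n^2\to e^{\theta^2}$, and*
$$\log L_n=\theta_3S_3+\theta_4S_4-\tfrac12\theta^2+o_{\mathbf P}(1).$$
*In particular, if $\theta_3=\theta_4=0$, then the total variation distance between the rotated sample and a uniform sample tends to zero.*

The next two theorems concern the actual data (1).

**Theorem 2.** *(a) Let $g\equiv1$. For all $n\ge2$ and $p\ge1$, every nonzero positive semidefinite $\Sigma$, and arbitrary positive radii, the frame in Step 2 is uniformly distributed. Hence $\phi_a$ has level $\alpha$.*

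*(b) Suppose Assumption 1 holds, $O$ is Haar distributed and independent of the directions, and $\Sigma$ is positive definite. Then the law of $(T_3,T_4)$ does not depend on $\Sigma$ or on the radii, and with $\rho$ as in (2),*
$$(T_3,T_4)\Rightarrow N\big((\rho^3\theta_3,\ \rho^4\theta_4),\,I_2\big).$$

Let $\beta_n(\phi)$ be the infimum, over positive definite $\Sigma$ and over the radii, of the power of a test $\phi$ averaged over $O$. Put $\theta_*^2=\rho^6\theta_3^2+\rho^8\theta_4^2$.

**Theorem 3.** *Suppose Assumption 1 holds. Let $\phi$ range over all tests that have level $\alpha\in(0,1)$ under the centered elliptical distributions. Then*
$$\sup_\phi\beta_n(\phi)\to\Phi(\theta_*-z_\alpha).$$
*The limit is attained by $\phi_a$ with $a\propto(\rho^3\theta_3,\rho^4\theta_4)$, and by any $\phi_a$ if $\theta_*=0$. If $\gamma<1$ and $\phi$ is restricted to tests invariant under all nonsingular linear maps, then the upper bound holds with $\rho^2$ replaced by $1-\gamma$.*

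**Remarks.** The single test based on $T_4$ is optimal against every centrally symmetric alternative in the class. The test based on $T_3$ is optimal whenever $\theta_4=0$. The upper bound uses only Gaussian nulls, so validity under all radial laws costs nothing. Ignorance of $\Sigma$ does have a cost. At $p=n$, one ninth of the oracle's kurtosis signal survives, whereas linearly invariant tests have no power beyond their level when $p\ge n$. The gain comes from using the order of the variables, as in the minimax covariance estimator of James and Stein (1961).

The results have limits. The center is taken as known, as in Wang and Lopes (2024). A test designed for a known orientation may exceed (2) at that orientation. Finally, although $\theta_3$ is arbitrary, the Hessian bound forces $\theta_4\le C\delta^2/\gamma$, and we have not optimized $c_0$. The next result shows that a restriction of the order $n\delta^2\lesssim p$ cannot be removed from Theorem 1.

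**Proposition 2.** *Let $\|\nabla^2v\|_{\rm op}\le\delta'\le1/4$, and let $D>0$ be the Kullback–Leibler divergence of $g$ from $\sigma$. There is an absolute constant $C$ such that, if $p\to\infty$ and $nD^2\ge C\delta'^2p^3$, then $L_n\to0$ in probability under $\sigma^{\otimes n}$. For each small fixed $\delta'$, there are even densities $g$ satisfying this Hessian bound with $\theta_{1,n},\theta_{2,n}\to0$ and $D\ge c\delta'^2p$.*

The proof of Theorem 1 matches the second moment of $L_n$ to that of a log-normal limit, a strategy due to Janson (1995) and used for spiked models by Banerjee and Ma (2018). The central step is the uniform integrability in Lemma B.2, which is inspired by second-order concentration (Bobkov et al., 2017). For Theorem 3, the Hunt–Stein theorem reduces the data to the Gram–Schmidt frame. The constant $\rho$ is then the correlation between an inner product $\langle u_i,u_j\rangle$ and its conditional mean given that frame.

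# Supplementary Material

Appendix A collects standard facts. Appendix B proves Theorem 1, Appendix C proves Theorems 2 and 3, and Appendix D proves the propositions. Assumption 1 is in force in Appendices B and C, except in Lemma C.1 and Theorem 2(a).

## A Preliminaries

**Concentration** (Bakry et al., 2014; Meckes, 2019). The Ricci curvature of $\mathbb S$ is $1-2/p$. If $\mu\propto e^f\sigma$ with $\nabla^2f\preceq\delta' I$, $0\le\delta'\le1/4$ and $p\ge8$, then
$$\mathrm{var}_\mu F\le2\,\mathbf E_\mu|\nabla F|^2,\qquad \mathbf E_\mu e^{s(F-\mathbf E_\mu F)}\le e^{(1+2\delta'+4/p)s^2/2}, \tag{3}$$
where the second bound is for 1-Lipschitz $F$.

On $SO(d)$ with the Frobenius metric, $\mathrm{var}\,F\le(C/d)\mathbf E|\nabla F|^2$. The distance to a set of measure at least $1/2$ exceeds $t$ with probability at most $Ce^{-cdt^2}$. The variance bound also holds on $O(d)$ for functions that are invariant under swapping some pair of rows, since such a swap exchanges the two components.

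Put $\psi=\nabla v$, viewed as a map into $\mathbb R^p$. It vanishes somewhere, so $|\psi|\le\pi\delta\sqrt p$. Its differential therefore has operator norm at most $\delta+|\psi|/\sqrt p\le5\delta$.

**Spherical harmonics** (Dai and Xu, 2013). Harmonics of degree $k$ form an absolutely irreducible representation of $O(p)$, with Laplace eigenvalue $-\ell_k$, where $\ell_k=k(k+p-2)/p$. The dimension $d_k$ is increasing in $k$, satisfies $d_{k+1}\le pd_k$ and $d_k\ge(p/k)^k$, and is asymptotic to $p^k/k!$ for fixed $k$. Unsubscripted norms of functions are in $L^2(\sigma)$. For polynomials of bounded degree, all $L^q(\sigma)$ norms with fixed $q$ are comparable uniformly in $p$.

If $Y_{kj}$ is an orthonormal basis in degree $k$, then $h_k(\langle u,u'\rangle)=d_k^{-1/2}\sum_jY_{kj}(u)Y_{kj}(u')$. Let $g_k$ be the degree-$k$ component of $g$, and put $b_k=\|g_k\|$. Then $b_0=1$ and
$$\theta_{k,n}=\binom n2^{1/2}\frac{b_k^2}{\sqrt{d_k}},\qquad\text{so}\qquad b_1=o(p^{-1/4}),\quad b_2=o(1),\quad b_3\lesssim p^{1/4}. \tag{4}$$

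**Lemma A.1.** *Let $L_n$ be likelihood ratios with $\mathbf EL_n^2\to e^{s^2}$ under the null. Suppose $U_n\Rightarrow N(0,s^2)$ under the null and $U_n\Rightarrow N(s^2,s^2)$ under the alternative. Then, under the null, $L_n-e^{U_n-s^2/2}\to0$ in probability and $L_n^2$ is asymptotically uniformly integrable.*

*Proof.* Let $f_b(x)=e^{x-s^2/2}\wedge b$. We have
$$\mathbf E(L_n-f_b(U_n))^2=\mathbf EL_n^2-2\mathbf E_{\rm alt}f_b(U_n)+\mathbf Ef_b(U_n)^2 .$$
As $n\to\infty$ and then $b\to\infty$, the right side tends to $e^{s^2}-2e^{s^2}+e^{s^2}=0$. Both claims follow. ∎

## B The limit of the likelihood ratio

For $W\in O(p)$, define the overlap
$$\mathcal Z(W)=\int g(u)g(Wu)\,d\sigma(u)=1+\sum_{k\ge1}\Delta_k(W),\qquad \Delta_k(W)=\int g_k(u)g_k(Wu)\,d\sigma(u).$$
For Haar $W$, Fubini's theorem gives $\mathbf EL_n^2=\mathbf E\mathcal Z(W)^n$. By Schur orthogonality, the $\Delta_k$ are uncorrelated with mean zero and variance $b_k^4/d_k$. Each $\Delta_k$ is an eigenfunction of the Laplacian on $O(p)$ with eigenvalue $-p\ell_k/2$.

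*Proof of Theorem 1.* Lemma B.1 and (4) give $n(\mathcal Z-1)=n(\Delta_3+\Delta_4)+o_{\mathbf P}(1)$. By Lemma B.3, this converges to $N(0,2\theta^2)$. Lemma B.2 shows that $\mathcal Z^n$ is uniformly integrable, so $\mathbf EL_n^2\to e^{\theta^2}$. The statistics $S_k$ are rotation invariant. Lemma B.4, applied to $g$ and to the uniform density, therefore verifies the remaining conditions of Lemma A.1 for $U_n=\theta_3S_3+\theta_4S_4$. ∎

### B.1 Harmonics of degree five and higher

**Lemma B.1.** *We have $\sum_{k\ge5}\ell_kb_k^4/d_k\lesssim p^{-3}$. Also, a harmonic $Y$ of degree $k$ with $\|Y\|=1$ satisfies $\mathrm{var}_gY\lesssim1$ if $k\le3$, and $\mathrm{var}_gY\lesssim\sqrt p$ if $k=4$.*

*Proof.* We treat three ranges of $k$.

*Low degrees.* Let $k\le p$. Extend $Y$ to a homogeneous harmonic polynomial, and let $\partial$ be the Euclidean derivative. The entries of $\partial^iY$ are harmonic of degree $k-i$. Since $\|\partial Y\|^2=\ell_k+k^2/p\le3k$, iteration gives
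$$\|\mathbf E_g\partial^iY\|_F\le(3k)^{i/2}b_{k-i}.$$
Repeated use of the Poincaré inequality in (3) yields
$$\|\partial^jY-\mathbf E_g\partial^jY\|_{L^2(g)}\le\sum_{j<i\le k}(6k)^{i/2}b_{k-i}. \tag{5}$$
The case $j=0$, together with (4), proves the variance bounds.

For $k\ge3$, write $\partial Y=a+Bu+r(u)$. Here $B=\mathbf E_g\partial^2Y$ is symmetric and traceless, and $a$ is chosen so that $\mathbf E_gr=0$. Integration by parts gives $\ell_k\mathbf E_gY=\mathbf E_g\langle\psi,\partial Y\rangle$. The same identity in degrees one and two gives
$$|\mathbf E_g\langle\psi,a\rangle|\le b_1|a|,\qquad |\mathbf E_g\langle\psi,Bu\rangle|\le\sqrt2\,b_2\|B\|_F .$$
The norm $\|r\|_{L^2(g)}$ is at most $\sqrt2$ times the right side of (5) with $j=2$. Taking the supremum over $Y$, and using $b_1,b_2\le1$, we obtain
$$b_k\le Ck(b_{k-1}+b_{k-2})+C\delta\sqrt p\sum_{i=3}^k(6k)^{i/2}b_{k-i}. \tag{6}$$
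In particular $b_4\le C\delta\sqrt p$ for large $n$. By induction, $b_k\le(C'k)^kp^{\lfloor k/3\rfloor/2}$, and hence
$$\ell_kb_k^4/d_k\le(Ck)^{6k}p^{2\lfloor k/3\rfloor-k}.$$
The exponent of $p$ is at most $-3$ for $k=5,7,8,9$, and at most $-k/3$ for $k\ge10$. For $k=6$, (4) and (6) give $b_6\lesssim p^{3/4}$, so that term is also $O(p^{-3})$. The sum over $5\le k\le4\log p$ is therefore $O(p^{-3})$.

*Intermediate degrees.* For $0<s\le1$, the Funk–Hecke formula gives
$$\mathbf E_{g\otimes g}e^{s\langle u,u'\rangle}=\sum_ka_k(s)b_k^2,\qquad a_k(s)=\Gamma(p/2)\Big(\frac2{sp}\Big)^{p/2-1}I_{p/2-1+k}(sp)>0,$$
where $I_\nu$ is the modified Bessel function. By the Bessel recurrence, the ratios $r_k=a_{k+1}/a_k$ satisfy $1/r_k=(1+2k/p)/s+r_{k+1}$. Thus $r_k\le s$, and then $r_k\ge s/(1+2k/p+s^2)$. Since $(\log a_0)'=pr_0\ge p(s-s^3)$, we have for $k\le p$
$$a_k(s)\ge(s/4)^k\exp(ps^2/2-ps^4/4).$$
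Two applications of (3), with $|\mathbf E_gu|=b_1\le1$, bound $\mathbf E_{g\otimes g}e^{s\langle u,u'\rangle}$ by $C\exp(ps^2/2+\delta ps^2)$. Consequently,
$$b_k^2\le C(4/s)^k\exp(\delta ps^2+ps^4/4).$$
Let $\epsilon=e^{-5}/16$, and require $c_0\le\epsilon$. For $k\le\epsilon^2p$, the choice $s^2=k/(\epsilon p)$ gives $b_k^4/d_k\le C(16e^4\epsilon)^k=Ce^{-k}$. The sum over $4\log p<k\le\epsilon^2p$ is therefore $o(p^{-3})$.

*High degrees.* The Hessian bound implies $g\le e^{\pi^2\delta p/2}$. For $k>\epsilon^2p$ we have $d_k\ge e^{\epsilon^2p}$. The remaining sum is at most
$$e^{-\epsilon^2p}\|g\|^2\|\nabla g\|^2\le p\,e^{(2\pi^2\delta-\epsilon^2)p},$$
which is exponentially small if $c_0<\epsilon^2/(2\pi^2)$. ∎

### B.2 Uniform integrability

**Lemma B.2.** *For Haar $W$, we have $\mathbf E\mathcal Z(W)^{2n}\lesssim1$.*

*Proof.* Let $\mu_W$ be the probability measure with density $g(u)g(Wu)/\mathcal Z(W)$, and write $y=Wu$. Its log-density has Hessian at most $2\delta$, so (3) applies for every $W$. With expectations under $\mu_W$, define
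$$\mathsf m(W)=|\mathbf Eu|+|\mathbf Ey|+\delta^{-1}\big(|\mathbf E\psi(u)|+|\mathbf E\psi(y)|\big).$$

*A set of typical rotations.* Lemma B.1 and (4) give $\sum_{k\ge1}\ell_kb_k^4/d_k\lesssim n^{-2}$. Hence
$$\mathbf E(\mathcal Z-1)^2\lesssim n^{-2},\qquad \mathbf E|\nabla\mathcal Z|^2\lesssim pn^{-2}.$$
Next, let $f$ be either of the vector-valued functions $ug$ and $\nabla g$. Schur orthogonality gives
$$\mathbf E\Big|\int f(u)g(Wu)\,d\sigma\Big|^2=\sum_{k\ge0}\|f_k\|^2b_k^2/d_k .$$
Multiplication by $u$ and application of $\nabla$ each change the degree by exactly one. So $\|f_k\|^2\lesssim\sum_{j=k\pm1}(p+\ell_j)b_j^2$, and also $\|f_0\|\le b_1$. The terms $k=0,1$ are thus $O(b_1^2)$. For $k\ge2$ and $j=k\pm1$, we use
$$b_j^2b_k^2/d_k\le\sqrt p\,\big(b_j^4/d_j+b_k^4/d_k\big),$$
which shows that the remaining terms sum to $O(p^{3/2}n^{-2})$. Replacing $W$ by $W^\top$ handles $y$ and $\psi(y)$, and so $\mathsf m(W)\to0$ in probability. Therefore the set
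$$\mathcal G=\{W:\ |\mathcal Z-1|\le C/n,\ \ |\nabla\mathcal Z|\le C\sqrt p/n,\ \ \mathsf m\le1\}$$
has Haar measure at least $3/4$ for a suitable $C$ and large $n$. It contains at least half of each component of $O(p)$.

*Growth away from this set.* Fix $W$, and let $d$ be its geodesic distance to $\mathcal G$ within its component. Write $W=e^AW_0$, where $W_0\in\mathcal G$ and $A$ is antisymmetric with $\|A\|_F=d$ and $\|A\|_{\rm op}\le\pi\wedge d$. Put $W_t=e^{tA}W_0$ and $F(t)=\log\mathcal Z(W_t)$, and define
$$\mathsf a=\langle\psi(u),W_t^\top AW_tu\rangle,\qquad \mathsf b=\langle\psi(y),Ay\rangle .$$
Differentiating the overlap with $u$ as the variable of integration produces the factor $\mathsf b$. Differentiating with $y$ as the variable produces $-\mathsf a$. Doing one of each, we obtain under $\mu_{W_t}$
$$F'=\mathbf E\mathsf b=-\mathbf E\mathsf a,\qquad F''=-\mathrm{cov}(\mathsf a,\mathsf b).$$
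By (3), the covariance matrices of $y$ and $\psi(y)$ have operator norms at most $2$ and $50\delta^2$. Also $|\nabla\mathsf b|\le5\delta|Ay|+|A\psi(y)|$, and the analogous facts hold for $\mathsf a$. Writing $\mathsf m_t=\mathsf m(W_t)$ and applying (3) again,
$$\mathrm{sd}(\mathsf a)+\mathrm{sd}(\mathsf b)\le C\delta\big(d+\|A\|_{\rm op}\mathsf m_t\big). \tag{7}$$
For any function $f$, we have $\frac d{dt}\mathbf Ef(u)=\mathrm{cov}(f(u),\mathsf b)$ and $\frac d{dt}\mathbf Ef(y)=-\mathrm{cov}(f(y),\mathsf a)$. It follows that $|\mathsf m_t'|\le C\delta(d+\pi\mathsf m_t)$ almost everywhere, and Gronwall's inequality gives $\mathsf m_t\le C(1+d)$ on $[0,1]$.

Thus $\|A\|_{\rm op}\mathsf m_t\le Cd$. By (7), $|F''|\le C_*\delta^2d^2$ for an absolute constant $C_*$. Taylor's theorem now gives
$$2n\log\mathcal Z(W)\le C+C\sqrt p\,d+C_*n\delta^2d^2 .$$
For Haar $W$, we have $\mathbf P(d>t)\le Ce^{-cpt^2}$ with absolute constants. Since $n\delta^2\le2c_0^2p$ for large $n$, the claim follows when $c_0$ is small enough. ∎

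### B.3 Two central limit theorems

**Lemma B.3.** *For Haar $W$, we have $n(\Delta_3+\Delta_4)\Rightarrow N(0,2\theta^2)$.*

*Proof.* For $k=3,4$, write $g_k(u)=\langle K_k,u^{\otimes k}\rangle$ with $K_k$ symmetric and traceless. Then $b_k^2=c_k\|K_k\|_F^2$ and $\Delta_k=c_k\langle K_k,W^{\otimes k}K_k\rangle$, where $c_k\to k!$.

We first show that every flattening of $K_k$ into a matrix has bounded operator norm. It suffices to test against $A\otimes B$, where $A,B$ are symmetric traceless tensors of unit norm and of orders $r$ and $k-r$, with $0<r<k$. If $Y_A,Y_B$ are the corresponding harmonics, then
$$c_k\langle K_k,A\otimes B\rangle=\int g_kY_AY_B\,d\sigma=\mathbf E_gY_AY_B+O(1+b_1+b_2).$$
The covariance of $Y_A$ and $Y_B$ under $g$ is $O(1)$ by Lemma B.1. The product of their means is $O(b_rb_{k-r})$, which is $O(1)$ by (4). This proves the bound.

Put $\tilde K_k=(nc_kp^{-k/2})^{1/2}K_k$. Its flattenings have operator norm $O(p^{-1/4})$, and $k!\,\|\tilde K_k\|_F^4\to2\theta_k^2$.

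Fix $k_1,\dots,k_q\in\{3,4\}$ with sum $J$. The matrix $\mathbf EW^{\otimes J}$ is the orthogonal projection onto the $O(p)$-invariant tensors. These are spanned by the tensors associated with pairings $\varpi$ of the $J$ indices, whose Gram matrix is $p^{J/2}(I+O(1/p))$. Hence
$$\mathbf E\prod_{i=1}^q n\Delta_{k_i}=(1+O(1/p))\sum_\varpi\Big\langle\bigotimes_i\tilde K_{k_i},\varpi\Big\rangle^2 .$$
A pairing that joins two indices of the same tensor contributes zero. Suppose next that some tensor shares some, but not all, of its indices with another one. Contracting these two first gives a tensor of Frobenius norm $O(p^{-1/4})$. By Cauchy–Schwarz, the whole term is then $o(1)$.

Every remaining pairing matches the tensors in pairs of equal order. A pair of order $k$ contributes the factor $k!\,\|\tilde K_k\|_F^4\to2\theta_k^2$. The limits are therefore the moments of independent normal variables with variances $2\theta_3^2$ and $2\theta_4^2$. ∎

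**Lemma B.4.** *Under $g^{\otimes n}$, we have $(S_3,S_4)\Rightarrow N((\theta_3,\theta_4),I_2)$.*

*Proof.* Fix a unit vector $a$, and consider the Hoeffding decomposition under $g$ of the U-statistic with kernel $h=a_3h_3+a_4h_4$. The conditional mean of $h$ given $u$ is $\sum_ka_kd_k^{-1/2}g_k(u)$. Its variance is $O(p^{-2})$ by Lemma B.1, so the linear term is negligible.

The density of $\langle u,u'\rangle$ under $g\otimes g$, relative to its law under $\sigma\otimes\sigma$, is $\sum_kb_k^2d_k^{-1/2}h_k$. This tends to $1$ in $L^2$. Hence the degenerate part $\tilde h$ of the kernel satisfies $\mathbf E\tilde h^2\to1$ and $\mathbf E\tilde h^4\lesssim1$.

Let $\mathcal H$ be the integral operator on $L^2(g)$ with kernel $\tilde h$. By Lemma B.1, $\|\mathcal H\|_{\rm op}\lesssim d_3^{-1/2}\sqrt p\to0$, so $\mathrm{tr}(\mathcal H^4)\to0$. Theorem 1 of Hall (1984) gives asymptotic normality whenever
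$$\frac{\mathrm{tr}(\mathcal H^4)+n^{-1}\mathbf E\tilde h^4}{(\mathbf E\tilde h^2)^2}\to0,$$
and we have verified this condition. ∎

## C Unknown scatter and radii

Let $Z$ be an $n\times p$ standard normal matrix with rows $z_i$, and put $u_i=\sqrt p\,z_i/|z_i|$. Write $Z=QR$, where $Q$ is Haar on $O(n)$ and independent of the upper trapezoidal matrix $R$. For $k\le m=n\wedge p$, we have $R_{kk}^2\sim\chi^2_{n-k+1}$ and $R_{kj}\sim N(0,1)$ for $j>k$, all independent. The other entries of $R$ vanish.

In this appendix, $T_k(Q)$ is the result of Step 3 for the matrix $Q$, and $Q^*$ is the output of Steps 1 and 2.

*Proof of Theorem 2.* Multiplying the data on the left by a positive diagonal matrix only translates the density in Step 1. Multiplying on the right by an upper triangular matrix with positive diagonal changes $\Psi$ by a constant and leaves Gram–Schmidt frames unchanged. So neither operation affects the conditional law of the frame in Step 2.

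When $g\equiv1$, the retained columns are obtained from a standard normal matrix by these two operations. Part (a) then follows from Lemma C.1.

For (b), write $\Sigma^{1/2}=U^\top O'$ with $U$ upper triangular and $O'$ orthogonal, and absorb $O'$ into the Haar matrix $O$. We may then assume that $\Sigma=I$ and that the $p\xi_i^2\sim\chi_p^2$ are i.i.d. and independent of everything else. The data now have likelihood ratio $L_n$ relative to $Z$. Theorem 1, Lemmas C.3 and C.4, and Le Cam's third lemma give the stated limit. ∎

*Proof of Theorem 3.* Attainment follows from Theorem 2.

For the upper bound, restrict the nuisance parameters to the chi radii above and to $\Sigma=U^\top U$. This problem is invariant under the upper triangular group with positive diagonal, which is amenable. By the Hunt–Stein theorem (Lehmann and Romano, 2005, Sections 6.5 and 8.5), each test can be replaced by an invariant test with no larger size and no smaller minimum power. An invariant test is a function of the first $m$ columns of $Q$. It thus suffices to study $\bar L_n=\mathbf E(L_n\mid Q)$.

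Let $R'$ be an independent copy of $R$, and use primes for quantities computed from $QR'$. By Theorem 1, Lemma C.3, and the uniform integrability in Lemma A.1,
$$\mathbf E\bar L_n^2=\mathbf EL_nL_n'\to\exp(\rho^6\theta_3^2+\rho^8\theta_4^2)=e^{\theta_*^2}.$$
The statistic $U_n^*=\rho^3\theta_3T_3(Q)+\rho^4\theta_4T_4(Q)$ tends to $N(0,\theta_*^2)$ under the null. By the third lemma, it tends to $N(\theta_*^2,\theta_*^2)$ under the alternative. Lemma A.1 gives $\log\bar L_n=U_n^*-\theta_*^2/2+o_{\mathbf P}(1)$, and the Neyman–Pearson lemma yields the bound.

Finally, let $\gamma<1$. A linearly invariant test depends only on the column space of $Z$. We can write $Z=QR$ with $Q$ Haar and independent of $R$, where the first $p$ columns of $Q$ are a uniformly random basis of that space. Now $RR^\top$ consists of a $p\times p$ Wishart block with $n$ degrees of freedom, padded with zeros. The proof of Lemma C.3 and the preceding argument apply with $\mathbf ERR^\top=n(I_p\oplus0)$ and the corresponding normalized matrix in place of $B_0$. This gives $\rho^2=1-\gamma$. ∎

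### C.1 Exactness

Let $Q_k$ denote the first $k$ columns of $Q$, and let $e^t\cdot Q$ be the Gram–Schmidt frame of $e^tQ_m$. Let $\Psi_Q$ be the function in Step 1 with $Q_k$ in place of $\mathbf X_k$, and put $J(t,Q)=e^{-\Psi_Q(t)}$. Throughout, $\sum_it_i=0$.

**Lemma C.1.** *If $Q_m$ is a uniform frame, then $(Q_m,Q_m^*)$ is exchangeable.*

*Proof.* Almost surely, all maximal minors of every $Q_k$ are nonzero. By the Cauchy–Binet formula, each log-determinant in $\Psi_Q$ is convex and bounded below, and the one with $k=1$ grows linearly in $|t|$. Thus $\mathcal N(Q)=\int J(t,Q)\,dt<\infty$.

We next compute the law of the frame of $e^{-t}Z$ when $Z$ is an $n\times m$ standard normal matrix. In QR coordinates, Lebesgue measure is proportional to $\prod_kR_{kk}^{n-k}\,dR\,dQ$. Write $Q_m^\top e^{2t}Q_m=U^\top U$ with $U$ upper triangular. The substitution $R\mapsto UR$ has Jacobian $\prod_kU_{kk}^{m-k+1}$. So the frame has density $\prod_kU_{kk}^{-\lambda_k}=J(t,Q)$ relative to the uniform law. Equivalently, $J(t,\cdot)$ is the Jacobian of $Q\mapsto e^t\cdot Q$.

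Multiplicativity of determinants gives $J(t+t',Q)=J(t',e^t\cdot Q)J(t,Q)$. Hence $\mathcal N(Q)=J(t,Q)\,\mathcal N(e^t\cdot Q)$. It follows that the measure $J(t,Q)\mathcal N(Q)^{-1}\,dt\,dQ$ is preserved by $(t,Q)\mapsto(-t,e^t\cdot Q)$, which proves the claim. ∎

### C.2 Entrywise statistics of rotated matrices

**Lemma C.2.** *Consider finitely many deterministic symmetric traceless $n\times n$ matrices with bounded operator norms. Suppose that each satisfies $\mathrm{tr}(B^2)/n=1+O(n^{-1/2})$, and that $\mathrm{tr}(BB')/n\to c_{BB'}$ for each pair. For Haar $Q$, the centered variables $\tau_k(\sqrt nQBQ^\top)$, $k=3,4$, converge jointly to a normal vector. Their covariances converge to those of the limit, which are $1\{k=l\}\,c_{BB'}^k$ for degrees $k$ and $l$.*

*Proof.* Write $M=\sqrt nQBQ^\top$ and $M'=\sqrt nQB'Q^\top$, and let $r_i$ be the rows of $Q$. The notation $O_*(a_n)$ refers to a bound in every fixed $L^q$ norm. We use three facts.

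1. For a matrix $C$ of bounded operator norm and unit vectors $a,b$, the variable $a^\top QCQ^\top b-a^\top b\,\mathrm{tr}(C)/n$ is subgaussian at scale $n^{-1/2}$. In particular, $\max_{ij}|M_{ij}|=O_*(\sqrt{\log n})$.
2. Any fixed collection of entries converges, with all moments, to a centered normal family in which distinct unordered index pairs are independent. For $i\ne j$, the limits of $M_{ij}$ and $M'_{ij}$ have unit variances and correlation $c_{BB'}$. To see this, generate the relevant rows by Gram–Schmidt from normal vectors $\zeta_i$. Since $\mathrm{tr}B=0$, we have $M_{ij}=\zeta_i^\top B\zeta_j/\sqrt n+o_{\mathbf P}(1)$, and the central limit theorem for normal quadratic forms applies.
3. A function $f(M,M')$ that is invariant under relabeling the indices satisfies $\mathrm{var}f\lesssim\mathbf E(\|\nabla_Mf\|_F^2+\|\nabla_{M'}f\|_F^2)$. This is the Poincaré inequality on $O(n)$.

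We follow the eigenfunction version of Stein's method (Meckes, 2009). Let $D_{ab}$ differentiate along rotations of rows $a$ and $b$ of $Q$. Put
$$\mathcal L=\frac1n\sum_{a<b}D_{ab}^2,\qquad \Gamma(f,f')=\frac1n\sum_{a<b}D_{ab}f\,D_{ab}f',$$
so that $\mathbf Ef\mathcal Lf'=-\mathbf E\Gamma(f,f')$. Let $F$ and $F'$ be the centered versions of $\tau_k(M)$ and $\tau_l(M')$.

*An approximate eigenvalue equation.* Put $\varepsilon_i=(M^2)_{ii}/n-1=O_*(n^{-1/2})$. Direct calculation gives $\mathcal LM=-2M$ and, for $i\ne j$,
$$\Gamma(M_{ij},M_{ij})=2+\varepsilon_i+\varepsilon_j-\tfrac2n(M_{ii}M_{jj}+M_{ij}^2).$$
The Hermite equation then gives $\mathcal LF=-2kF+\mathcal R-\mathbf E\mathcal R$, where $\mathcal R$ is a constant multiple of
$$\frac1n\sum_{i\ne j}H_{k-2}(M_{ij})\Big(\varepsilon_i-\tfrac1n(M_{ii}M_{jj}+M_{ij}^2)\Big).$$
Fact 1 implies $\sum_{j\ne i}H_{k-2}(M_{ij})=O_*(\sqrt n)$. Indeed, this is a row sum of $M$ when $k=3$, and it equals $n\varepsilon_i-M_{ii}^2+1$ when $k=4$. So the off-diagonal partial derivatives of $\mathcal R$ are $O_*(n^{-3/2})$, and the diagonal ones are $O_*(n^{-1})$. By Fact 3, $\mathrm{var}\,\mathcal R\lesssim1/n$.

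*Concentration of $\Gamma$.* Let $N=\nabla_M\tau_k$. Its diagonal is zero, and $N_{ij}=kH_{k-1}(M_{ij})/(n\sqrt{2\,k!})$ for $i\neq j$. Define $N'$ similarly. Since $D_{ab}F=2(NM-MN)_{ab}$,
$$\Gamma(F,F')=\frac4n\big\{\mathrm{tr}(NMM'N')-\mathrm{tr}(NMN'M')\big\}. \tag{8}$$
Here $\|M\|_{\rm op}\lesssim\sqrt n$ and $\|N\|_F=O_*(1)$. Differentiating (8) through an explicit factor $M$ or $M'$ gives a gradient of norm $O_*(n^{-1/2})$. Differentiating through $N$ or $N'$ gives $O_*(n^{-1}\log n)$. Thus $\mathrm{var}\,\Gamma(F,F')\to0$.

*The mean of $\Gamma$.* Let $k=l$, $H=H_{k-1}$ and $c=c_{BB'}$. The first trace in (8), divided by $n$, has mean
$$\frac{k^2}{2\,k!}\cdot\frac1{n^3}\sum_{i\ne j,\ i\ne j'}\mathbf E\,H(M_{ij})(MM')_{jj'}H(M'_{j'i}).$$
By Facts 1 and 2, the terms with $j=j'$ contribute $(k-1)!\,c^k+o(1)$ to the normalized sum.

For $j\ne j'$, take $(i,j,j')=(1,2,3)$ and condition on $r_2,r_3$. Then $(M_{12},M'_{13})$ is a linear image of a uniform point on a sphere. Its moments equal those of a normal vector with covariance $I+O_*(n^{-1/2})$, up to factors $1+O(1/n)$. For a centered normal pair with covariance $I+E$, the mean of $H(x)H(x')$ is a homogeneous polynomial of degree $k-1\ge2$ in the entries of $E$. This follows from the Hermite generating function. Therefore
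$$\mathbf E\big(H(M_{12})H(M'_{13})\mid r_2,r_3\big)=O_*(1/n). \tag{9}$$
Since $(MM')_{23}=O_*(\sqrt n)$, the terms with $j\ne j'$ are negligible.

The second trace in (8) leads to $n^{-3}\sum\mathbf E\,H(M_{ij})M_{jj'}H(M'_{j'i'})M'_{i'i}$, summed over $i\ne j$ and $i'\ne j'$. Terms with two distinct indices contribute $O(1/n)$. In a term with three distinct indices, the pair $\{i,j\}$ carries $H(M_{ij})$ and at most one further factor, which is linear. Its mean therefore tends to zero by Fact 2.

It remains to show that $\mathbf E\,H(M_{12})M_{23}H(M'_{34})M'_{41}=o(1/n)$. For $k=3$, this mean vanishes under the symmetry $r_1\mapsto-r_1$. For $k=4$, let $\Pi$ project onto the orthogonal complement of $r_2,r_3,r_4$. Put $\omega=|\Pi Br_2|^2$ and $\omega'=\langle\Pi Br_2,\Pi B'r_4\rangle$. Integration over $r_1$ gives
$$\mathbf E\big(H_3(M_{12})M'_{41}\mid r_2,r_3,r_4\big)=3\omega'(\omega-1)+O(|\omega'|/n).$$
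Both $\omega'$ and $\omega-1$ are $O_*(n^{-1/2})$, and deleting $\Pi$ changes each by $O_*(1/n)$. Up to an error $O_*(n^{-3/2})$, the right side is thus a function of $(r_2,r_4)$ of size $O_*(1/n)$. The same calculation gives $\mathbf E(M_{23}H_3(M'_{34})\mid r_2,r_4)=O_*(1/n)$. So the required mean is $O(n^{-3/2})$.

We conclude that $\mathbf E\Gamma(F,F')\to2kc^k$ when $k=l$. The eigenvalue equation then shows that the variances are bounded and that $\mathrm{cov}(F,F')\to c^k$. If $k\ne l$, it shows that $\mathbf E\Gamma(F,F')$ differs by $o(1)$ from both $2k\,\mathrm{cov}(F,F')$ and $2l\,\mathrm{cov}(F,F')$. All three quantities must then tend to zero.

*Conclusion.* Collect the variables in a vector $\mathbf F$, and let $\mathbf C$ be the claimed covariance matrix. Integration by parts gives, locally uniformly in $t$,
$$\mathbf E\,\mathbf Fe^{\mathrm i\langle t,\mathbf F\rangle}=\mathrm i\,\mathbf Ct\ \mathbf Ee^{\mathrm i\langle t,\mathbf F\rangle}+o(1).$$
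This differential equation identifies the limiting characteristic function as normal. ∎

**Lemma C.3.** *The vectors $(S_k,S_k',T_k(Q))$, for $k=3,4$, converge jointly to independent centered normal vectors. The limits have unit variances, and*
$$\mathrm{cov}(S_k,T_k)=\mathrm{cov}(S_k',T_k)=\rho^k,\qquad \mathrm{cov}(S_k,S_k')=\rho^{2k}.$$

*Proof.* The kernel $H_k(\langle z,z'\rangle/\sqrt p)/\sqrt{k!}-h_k(\langle u,u'\rangle)$ tends to zero in $L^2$. Its conditional mean given $z$ is $0$ for $k=3$, and $3(|z|^2/p-1)^2/\sqrt{24}$ for $k=4$. The latter has variance $O(p^{-2})$. The variance formula for U-statistics therefore gives
$$\mathrm{var}\big(\tau_k(ZZ^\top/\sqrt p)-S_k\big)\to0 . \tag{10}$$
Off the diagonal, $ZZ^\top/\sqrt p$ equals $\sqrt nQBQ^\top$, where
$$B=\frac{RR^\top-n^{-1}\mathrm{tr}(RR^\top)I}{\sqrt{np}} .$$
The law of $R$ gives $\mathbf EB=(\Lambda-mI)/\sqrt{np}=\rho_nB_0$, where $\rho_n^2=\mathrm{tr}\big((\Lambda-mI)^2\big)/(n^2p)$. Summing the squares,
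$$\mathrm{tr}\big((\Lambda-mI)^2\big)=\begin{cases}np(n-p)+p(p^2-1)/3,&p\le n,\\ n(n^2-1)/3,&p\ge n.\end{cases}$$
Thus $\rho_n\to\rho$.

With probability tending to one, $\|B\|_{\rm op}\le C$. The mean of $\mathrm{tr}(B^2)/n$ is $1+O(1/n)$. The entries of $R$ satisfy a Poincaré inequality with constant one, so the normalized traces of $B^2$, $BB_0$ and $BB'$ have variances $O(n^{-2})$. These normalized traces therefore tend to $1$, $\rho$ and $\rho^2$, and Lemma C.2 applies conditionally on $(R,R')$.

It remains to replace conditional means by unconditional ones. By (10), the total variance of $\tau_k$ tends to one. By Lemma C.2, its conditional variance tends to one in probability. Fatou's lemma then shows that the variance of its conditional mean tends to zero. Since $\mathbf ES_k=0$, (10) completes the proof. ∎

### C.3 Removing the radii costs no power

**Lemma C.4.** *For $k=3,4$, we have $\mathbf E(T_k(Q^*)-T_k(Q))^2\to0$.*

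*Proof.* Write $T=T_k$. The conditional law of $Q^*$ given $Q$ is constant along the orbits $\{e^t\cdot Q\}$. By Lemma C.1, it therefore suffices to show that $\mathbf E\,\mathrm{var}(T(Q^*)\mid Q)\to0$.

The inequality of Brascamp and Lieb (1976) states that $\mathrm{var}f\le\mathbf E\langle(\nabla^2\Psi)^{-1}\nabla f,\nabla f\rangle$ for a density $e^{-\Psi}$ with $\nabla^2\Psi\succ0$. Since the frame of $Q^*$ is uniform, we obtain
$$\mathbf E\,\mathrm{var}(T(Q^*)\mid Q)\le\mathbf E\big[\kappa^{-1}|\nabla_tT|^2\big]. \tag{11}$$
On the right, $Q$ is Haar, the gradient is that of $T(e^t\cdot Q)$ at $t=0$, and $\kappa$ is the least eigenvalue of $\nabla^2\Psi_Q(0)$ on the hyperplane $\sum_it_i=0$.

*The Hessian.* Put $P_j=Q_jQ_j^\top$. The derivative of $P_j$ in the direction $t$ is
$$(I-P_j)\,\mathrm{diag}(t)P_j+P_j\,\mathrm{diag}(t)(I-P_j). \tag{12}$$
Hence
$$t^\top\nabla^2\Psi_Q(0)\,t=\sum_jw_j\sum_{i,l}(P_j)_{il}^2(t_i-t_l)^2 .$$
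Fix $j\in[m/3,2m/3]$, so that $w_j=2$, and write $P=P_j$. Let $\eta$ be the largest number such that, in each row $i$, we have $nP_{il}^2\ge\eta$ for at least $3n/4$ indices $l\ne i$. Any two rows $i,i'$ share at least $n/2$ such indices. Average the inequality $(t_i-t_{i'})^2\le2(t_i-t_l)^2+2(t_{i'}-t_l)^2$ over these indices, and sum over $i,i'$. This gives
$$\sum_{i,l}P_{il}^2(t_i-t_l)^2\ge\eta|t|^2/4 .$$
The off-diagonal part of a row of $P$ is distributed as $\sqrt{\beta(1-\beta)}\,\zeta/|\zeta|$, where $\beta\sim\mathrm{Beta}(j/2,(n-j)/2)$ and $\zeta\sim N(0,I_{n-1})$. For $0<s<1$, consider the events that $\beta(1-\beta)<s$, that $|\zeta|^2>n/s$, and that at least $n/4-1$ coordinates have $\zeta_l^2<s$. Each has probability at most $(Cs)^{cn}$. If none occurs in any row, then $\eta\ge s^3$.

A union bound over the rows and over $j$ gives $\mathbf P(\kappa<sn)\le(Cs)^{cn}$ for all sufficiently small $s$, with new constants. Also, $|\nabla_tT|$ is bounded by a fixed power of $n$. So (11) is at most $Cn^{-1}\mathbf E|\nabla_tT|^2+o(1)$.

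*The gradient.* Define $G_{ab}=|(B_0)_{aa}-(B_0)_{bb}|$, which is $O(1)$, and let $N$ and $r_l$ be as in Lemma C.2. By (12),
$$\partial_{t_l}T=\sqrt n\,\big\langle Q^\top NQ,\ G\circ r_lr_l^\top\big\rangle .$$
These derivatives are exchangeable and sum to zero, so each has mean zero. Differentiate the right side with respect to $Q$, acting in turn on $r_l$, on the explicit factors $Q$, and on $N$. The norm of the resulting gradient is at most
$$C\sqrt n\,\big|(G\circ Q^\top NQ)r_l\big|+C\sqrt n\,\|N\|_{\rm op}+O_*(\log n).$$
Applying the Poincaré inequality on $O(n)$ and summing over $l$,
$$\mathbf E|\nabla_tT|^2\lesssim\mathbf E\|N\|_F^2+n\,\mathbf E\|N\|_{\rm op}^2+\log^2n .$$
Finally, $\mathbf E\,\mathrm{tr}(N^4)\to0$. Indeed, the terms with four distinct indices are $o(n^{-4})$ each, by Fact 2 in Lemma C.2, and the others total $O(1/n)$. Thus $\mathbf E\|N\|_{\rm op}^2\to0$, and $\mathbf E|\nabla_tT|^2=o(n)$ as required. ∎

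## D Proofs of the propositions

*Proof of Proposition 1.* We have $g(u)\propto\mathbf Ee^{V(ru)}$, where $pr^2\sim\chi_p^2$. Along a unit-speed great circle,
$$v''=\mathbf E\Big[r^2\nabla^2V(ru)[u',u']-\frac rp\langle\nabla V(ru),u\rangle\Big]+\mathrm{var}\big(r\langle\nabla V(ru),u'\rangle\big),$$
where the law of $r$ is now tilted by $e^{V(ru)}$. Integration by parts gives $\mathbf E\nabla V(s)=\mathbf Es=0$, and so $|\nabla V(ru)|\le\delta'\sqrt p\,(1+r)$. The tilted law of $r$ has a potential with second derivative at least $p/2$, and its mode is at most $3$. It therefore has bounded moments and Poincaré constant at most $2/p$. These facts give $|v''|\le C\delta'$.

The vector $s$ is strongly log-concave with density at most one. Concentration and the resulting small-ball bound show that $\sqrt p/|s|-1$ and $p/|s|^2-1$ have $L^2$ norms $O(p^{-1/2})$. For a unit vector $a$ and a traceless symmetric $A$ with $\|A\|_F=1$, the variables $\langle a,s\rangle$ and $s^\top As$ have mean zero and bounded variance. Cauchy–Schwarz then gives $b_1,b_2\lesssim p^{-1/2}$, and so $\theta_{1,n},\theta_{2,n}\to0$. ∎

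*Proof of Proposition 2.* Define $X_O=\sum_i(v(Ou_i)-\mathbf E_\sigma v)$. The function $v(Ou)-v(O'u)$ has Lipschitz constant at most $C\delta'\sqrt p\,\|O-O'\|_{\rm op}$. Under the null, $X_O$ thus has subgaussian increments at scale $\delta'\sqrt{np}\,\|O-O'\|_{\rm op}$. The $\epsilon$-covering number of $O(p)$ in operator norm is at most $(C/\epsilon)^{p^2}$. Dudley's inequality gives $\sup_OX_O\le C\delta'\sqrt n\,p^{3/2}$ with probability tending to one.

Under the alternative, the value of $X_O$ at the correct rotation has variance at most $Cn\delta'^2p$. Its mean is at least $nD$, because $\mathbf E_\sigma v\le0$. Rejecting when $\sup_OX_O>nD/2$ makes both error probabilities vanish, and hence $L_n\to0$ in probability.

For the last claim, take i.i.d. coordinates with density proportional to $\exp(-x^2/2+\epsilon\cos x)$, rescaled to have unit variance. Here $\epsilon$ is a small multiple of $\delta'$, so Proposition 1 applies. The mean of the cosine of one coordinate differs from its normal value by $e^{-1}(\cosh1-3/2)\,\epsilon+O(\epsilon^2)$. So the $\sqrt p$-Lipschitz function $\sum_j\cos u_j$ has means under $g$ and $\sigma$ that differ by at least $c\delta'p$ for large $p$. By (3) and the variational formula for the divergence, this difference is at most $C\sqrt{pD}$. Thus $D\ge c\delta'^2p$. ∎
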